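\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Core}{\mathcal C}
\newcommand{\Hreg}{H_{\mathrm{reg}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

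\title{A Min--Max Proof of Spectral Simplicity\\
and Joint Eigenvalue Densities for Liouville Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cai's theorems on almost-sure simplicity and joint
eigenvalue densities for a fixed energy form with a Gaussian random speed
measure.  Ordered eigenvalues are locally Lipschitz along exponential tilts of
the measure, so they are almost surely differentiable in any prescribed
direction.  A Rayleigh--Ritz comparison then computes the derivative from an
arbitrary unit eigenfunction.  This forces each positive eigenvalue to be
simple, and the area formula yields the densities.  No analytic perturbation
theory is used, and the abstract theorem holds under fewer hypotheses.
Dirichlet Liouville Brownian motion on any bounded planar domain and the
Liouville--Cauchy operator on the circle are treated together, for all
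$0<\gamma<2$.  Dyadic averages and a zero--one law replace the Green-operator
and quasi-support constructions.
\end{abstract}

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

Liouville Brownian motion (LBM) is planar Brownian motion run with the clock of
a Gaussian multiplicative chaos (GMC).  It was constructed in
\cite{BerestyckiDiffusion,GRV}, its Dirichlet form and heat kernel were studied
in \cite{GRVHeat,AndresKajino}, and its eigenvalues obey a Weyl law
\cite{BerestyckiWong}.  Berestycki asked whether these eigenvalues are simple
\cite[Problem~4.2]{BerestyckiSpectral}.  The analogous time change of the
Cauchy process on the circle is due to Baverez \cite{Baverez}.

Cai \cite{Cai} proved that in both models the spectrum is almost surely simple
and that any finitely many positive eigenvalues have a joint density.  That
proof transports the operators to one Hilbert space, builds holomorphic
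families, splits each multiple eigenvalue to first order, and applies the
zero-set theorem to discriminants on Gaussian slices.  The models are then
handled separately, through Green operators and measurable fields of Hilbert
spaces.  The non-Gaussian variant \cite{CaiNonGaussian} also proceeds by
analytic splitting, while \cite{CaiGeometry,CaiPolarity} take the theorems as
inputs.

We reprove the three main theorems of \cite{Cai} at full strength, using no
result of these papers.  The point is that a multiple eigenvalue need not be
split: its presence already makes some ordered eigenvalue non-differentiable,
and Lipschitz functions are differentiable almost everywhere.

\subsection{Models and main results}

\paragraph{Abstract setting and model inputs.}
Let $\E$ be a non-negative symmetric bilinear form on a real linear space
$V_{\rm e}$ of functions on a locally compact second-countable Hausdorff space
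$S$.  We call a finite positive Radon measure $\mu$ \emph{admissible} if
$\dim L^2(\mu)=\infty$ and $\E$ induces a densely defined closed form on
$L^2(\mu)$ whose domain $V_\mu:=V_{\rm e}\cap L^2(\mu)$, with the form norm,
embeds compactly in $L^2(\mu)$.  The associated operator $A_\mu$ then has
compact resolvent.  Its positive eigenvalues, repeated according to
multiplicity, are denoted by
\[
 0<\Lambda_1(\mu)\le\Lambda_2(\mu)\le\cdots\uparrow\infty.
\]

Let $(X,H,\Prob)$ be an abstract Wiener space, with completed $\sigma$-field.
Fix $\kappa>0$, a linear space $\Hreg\subset H$ of bounded Borel functions on
$S$, and a family $(\mu_x)_{x\in X}$ of finite positive Radon measures on $S$.

\begin{assumption}\label{ass:admissible}
Almost surely $\mu_x$ is admissible, and $x\mapsto\Lambda_n(\mu_x)$ is
measurable for each $n$.
\end{assumption}

\begin{assumption}\label{ass:shift}
For each $f\in\Hreg$, we have $\mu_{x+f}=e^{\kappa f}\mu_x$ for almost every
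$x$.
\end{assumption}

\begin{assumption}\label{ass:separation}
There is a countable set $\Q\subset\Hreg$ such that a finite signed Radon
measure $\sigma$ vanishes whenever $\sigma(S)=0$ and $\int q\,d\sigma=0$ for
all $q\in\Q$.
\end{assumption}

If $\Lambda_n(\mu)$ is simple, with real normalized eigenfunction $\phi_n$, put
\begin{equation}\label{eq:ell}
 \ell_n^\mu(q):=-\kappa\Lambda_n(\mu)\int_Sq\phi_n^2\,d\mu,\qquad q\in\Q.
\end{equation}

\begin{definition}[{\cite{Cai}}]\label{def:transverse}
Simple eigenvalues $\Lambda_{n_1}(\mu),\ldots,\Lambda_{n_N}(\mu)$ are
\emph{response-transverse} if $\ell_{n_1}^\mu,\ldots,\ell_{n_N}^\mu$ are
linearly independent functions on $\Q$.
\end{definition}

\begin{theorem}\label{thm:abstract}
Suppose that Assumptions~\ref{ass:admissible}--\ref{ass:separation} hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Almost surely, every positive eigenvalue of $A_{\mu_x}$ is simple.
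\item Let $1\le n_1<\cdots<n_N$.  If
$\Lambda_{n_1}(\mu_x),\ldots,\Lambda_{n_N}(\mu_x)$ are almost surely
response-transverse, then their joint law is absolutely continuous with respect
to Lebesgue measure on $\R^N$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.7]{Cai}.  Indeed, Assumptions~1.1, 1.3 and~1.5
there imply our first assumption.  The second follows from Assumption~1.3 there
and the Cameron--Martin theorem.  The third follows from Assumption~1.4 there,
which says that the annihilator of $\Q$ is trivial or is spanned by a
probability measure.  We need neither the multiplier hypothesis
\cite[Assumption~1.2]{Cai} nor the measurability of compression traces.

\paragraph{The two models.}
Fix $0<\gamma<2$.  In each model $M_h$ is the chaos
$\exp(\kappa h-\frac{\kappa^2}2\Ex h^2)\,m$ of a Gaussian field $h$ over a base
measure $m$, and $\E$ is a Dirichlet form on $L^2(m)$ with domain $V$.  We
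write $\widetilde u$ for a Borel quasi-continuous version of $u\in V$, and
$A_h$ for the operator on $L^2(M_h)$ associated with $\E$ on the domain
$\{u\in V:\widetilde u\in L^2(M_h)\}$.  That this defines an operator will be
part of the proof.

\paragraph{Dirichlet Liouville Brownian motion.}
Let $S=D\subset\R^2$ be bounded, open and connected, with arbitrary boundary.
Take for $m$ Lebesgue measure, and for $h$ the zero-boundary Gaussian free
field, whose covariance $G_D$ is normalized by
$-\Delta G_D(\cdot,w)=2\pi\delta_w$.  Set
\[
 \kappa=\gamma,\qquad V=H_0^1(D),\qquad
 \E(u,v)=\frac1{2\pi}\int_D\nabla u\cdot\nabla v\,dm.
\]

\begin{theorem}\label{thm:lbm}
For Dirichlet LBM, almost surely $A_h$ has compact resolvent and its
eigenvalues satisfy $0<\Lambda_1<\Lambda_2<\cdots\uparrow\infty$.  For all
$1\le n_1<\cdots<n_N$, the vector $(\Lambda_{n_1},\ldots,\Lambda_{n_N})$ has a
Lebesgue density.
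\end{theorem}

\paragraph{The Liouville--Cauchy operator.}
Let $S=\T=\R/2\pi\mathbb Z$ and $m=d\theta/2\pi$.  Take for $h$ the mean-zero
field with covariance $-2\log|e^{i\theta}-e^{i\varphi}|$, and set
\[
 \kappa=\frac\gamma2,\qquad V=H^{1/2}(\T),\qquad
 \E(u,v)=\sum_{n\ne0}|n|\,\widehat u(n)\overline{\widehat v(n)}.
\]

\begin{theorem}\label{thm:cauchy}
For the Liouville--Cauchy model, almost surely $A_h$ has compact resolvent, its
kernel is the space of constants, and its eigenvalues satisfy
$0=\Lambda_0<\Lambda_1<\Lambda_2<\cdots\uparrow\infty$.  For all
$1\le n_1<\cdots<n_N$, the vector $(\Lambda_{n_1},\ldots,\Lambda_{n_N})$ has a
Lebesgue density.
\end{theorem}

These are Theorems~1.8 and~1.9 of \cite{Cai}.

\begin{remark}
Two ideas below come directly from \cite{Cai}.  One is the comparison of the
squares of $u$, $v$ and $(u\pm v)/\sqrt2$ in Corollary~\ref{cor:simple}.  The
other is the separation of singular and absolutely continuous parts, followed
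by a Vandermonde argument, in Lemma~\ref{lem:squares}.  We carry out the latter
without proving that eigenfunctions are bounded or continuous.
\end{remark}

\begin{remark}
Several classical ideas are also used.  The comparison of eigenvalue sums is a
form of Ky Fan's principle \cite{Fan}; see \cite{MazzoleniSavare} for its use
with varying potentials.  Proving uniqueness of an optimizer by differentiating
an optimal value is familiar from Gaussian processes
\cite[Lemma~2.6]{KimPollard}.  Section~\ref{sec:density} follows the principle
of the Bouleau--Hirsch criterion \cite{BouleauHirsch}.
Lemma~\ref{lem:singular} is a classical fact, proved here in the manner of
Kakutani \cite{Kakutani}.  Lemma~\ref{lem:injective} applies to a random
subspace the zero--one argument that shows GMC has full topological support
\cite[Section~2.1]{RV}.  For LBM, the Lipschitz bound \eqref{eq:lipschitz} and
a concavity property of sums of logarithmic eigenvalues appear in
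\cite{CaiPolarity}, and the compact embedding of all of $H_0^1(D)$ is deduced
from the results of \cite{Cai} in \cite{CaiGeometry}.
\end{remark}

Section~\ref{sec:pathwise} contains the deterministic argument.
Sections~\ref{sec:simplicity} and~\ref{sec:density} prove the two parts of
Theorem~\ref{thm:abstract}; they use the Gaussian law only through its
quasi-invariance under $\Hreg$.  Section~\ref{sec:models} treats both models.

\section{Pathwise spectral response}\label{sec:pathwise}

Fix an admissible measure $\mu$.  Let $\lambda_1(\mu)\le\lambda_2(\mu)\le\cdots$
list all eigenvalues of $A_\mu$, including any zeros.  The min--max principle
reads
\begin{equation}\label{eq:minmax}
 \lambda_k(\mu)=\min_{\substack{U\subset V_\mu\\ \dim U=k}}\
 \max_{0\ne u\in U}\frac{\E(u,u)}{\int u^2\,d\mu}.
\end{equation}
If $f$ is bounded and Borel, then $L^2(e^f\mu)=L^2(\mu)$ with equivalent norms.
So $e^f\mu$ is admissible, with the same form domain and the same kernel
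$\{u:\E(u,u)=0\}$.  Comparing denominators in \eqref{eq:minmax} gives, for
bounded Borel $f$ and $g$,
\begin{equation}\label{eq:lipschitz}
 \bigl|\log\Lambda_n(e^f\mu)-\log\Lambda_n(e^g\mu)\bigr|\le\norm{f-g}_\infty.
\end{equation}

The next lemma makes no assumption on multiplicities.

\begin{lemma}\label{lem:response}
Let $f$ be bounded and Borel, and suppose that
$t\mapsto\Lambda_n(e^{\kappa tf}\mu)$ is differentiable at $0$ for every $n$.
Then, for every $n$ and \emph{every} real unit vector
$\phi\in\ker(A_\mu-\Lambda_n(\mu))$,
\begin{equation}\label{eq:response}
 \frac d{dt}\Big|_{t=0}\Lambda_n(e^{\kappa tf}\mu)
 =-\kappa\Lambda_n(\mu)\int_Sf\phi^2\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda_j(t)=\lambda_j(e^{\kappa tf}\mu)$.  The zero eigenvalues stay
zero, so each $\lambda_j$ is differentiable at $0$.  Let $(\psi_j)$ be any real
orthonormal basis with $A_\mu\psi_j=\lambda_j(0)\psi_j$.  On the span of
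$\psi_1,\ldots,\psi_k$, the form $\E$ and the inner product of
$L^2(e^{\kappa tf}\mu)$ have matrices
\[
 L=\operatorname{diag}\bigl(\lambda_1(0),\ldots,\lambda_k(0)\bigr),\qquad
 B(t)=\Bigl(\int_S\psi_i\psi_je^{\kappa tf}\,d\mu\Bigr)_{i,j\le k}.
\]
The matrix $B(t)$ is positive definite and smooth in $t$, and $B(0)$ is the
identity.  Restricting the minimum in \eqref{eq:minmax} to subspaces of this
span shows that $\lambda_j(t)$ is at most the $j$th smallest eigenvalue of
$B(t)^{-1}L$, for $j\le k$.  Therefore
\[
 \sum_{j\le k}\lambda_j(t)\le\Tr\bigl(B(t)^{-1}L\bigr),\qquad t\in\R,
\]
with equality at $t=0$.  Two differentiable functions that touch in this way
have the same derivative, so
\[
 \sum_{j\le k}\lambda_j'(0)=-\Tr\bigl(B'(0)L\bigr)
 =-\kappa\sum_{j\le k}\lambda_j(0)\int_Sf\psi_j^2\,d\mu.
\]
Subtracting the same identity for $k-1$ gives
$\lambda_k'(0)=-\kappa\lambda_k(0)\int f\psi_k^2\,d\mu$.  Now take
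$k=n+\dim\ker A_\mu$ and choose the basis with $\psi_k=\phi$.
\end{proof}

\begin{corollary}\label{cor:simple}
Let $\Q$ be as in Assumption~\ref{ass:separation}.  If
$t\mapsto\Lambda_n(e^{\kappa tq}\mu)$ is differentiable at $0$ for all $n\ge1$
and $q\in\Q$, then every positive eigenvalue of $A_\mu$ is simple.
\end{corollary}

\begin{proof}
Suppose that $u,v$ are real orthonormal eigenfunctions for $\Lambda_n(\mu)$.
The left side of \eqref{eq:response} does not depend on $\phi$, so the signed
measure $(u^2-v^2)\mu$ annihilates $\Q$.  Its total mass is zero, and hence
$u^2=v^2$ $\mu$-almost everywhere.  The same reasoning for the orthonormal pair
$(u\pm v)/\sqrt2$ gives $uv=0$.  Thus $u^4=(uv)^2=0$, a contradiction.
\end{proof}

\section{Translations and almost-sure simplicity}\label{sec:simplicity}

\subsection{From almost every parameter to the origin}

Fix indices $n_1,\ldots,n_N$ and directions $q=(q_1,\ldots,q_N)\in\Q^N$.  Write
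$t\cdot q=\sum_jt_jq_j$ and
\begin{equation}\label{eq:F}
 F_x(t):=\bigl(\Lambda_{n_i}(e^{\kappa\,t\cdot q}\mu_x)\bigr)_{i=1}^N,
 \qquad t\in\R^N,
\end{equation}
with $F_x=0$ if $\mu_x$ is not admissible.  By \eqref{eq:lipschitz}, each $F_x$
is locally Lipschitz.  By Assumption~\ref{ass:shift}, for each fixed
$s\in\R^N$,
\begin{equation}\label{eq:translation}
 F_x(s+\cdot)=F_{x+s\cdot q}\qquad\text{for almost every }x.
\end{equation}
By the Cameron--Martin theorem, translation by $s\cdot q$ preserves
$\Prob$-null sets, and hence also measurability.  So
$F_x(s)=F_{x+s\cdot q}(0)$ is measurable in $x$ by
Assumption~\ref{ass:admissible}.  Thus $F_x$ is a random element of
$C(\R^N;\R^N)$, equipped with the topology of locally uniform convergence.

\begin{lemma}\label{lem:transfer}
Let $Z\subset C(\R^N;\R^N)$ be Borel.  Suppose that
$\{s\in\R^N:F(s+\cdot)\in Z\}$ is Lebesgue-null for every locally Lipschitz
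$F$.  Then $\Prob(F_x\in Z)=0$.
\end{lemma}

\begin{proof}
The map $(F,s)\mapsto F(s+\cdot)$ is continuous, so Fubini's theorem gives
$\int\Prob(F_x(s+\cdot)\in Z)\,ds=0$.  Choose one $s$ for which the integrand
vanishes.  By \eqref{eq:translation}, a translate of $\{x:F_x\in Z\}$ by an
element of $H$ is null.  Hence the set itself is null.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:abstract}\textnormal{(i)}}

Take $N=1$, and let $Z$ be the set of continuous functions that are not
differentiable at $0$.  It is Borel, since for a continuous function
convergence of the difference quotients can be tested along the rationals.  A
locally Lipschitz function is differentiable almost everywhere, so
Lemma~\ref{lem:transfer} applies.  As $\Q$ is countable, we conclude that
almost surely
\begin{equation}\label{eq:differentiable}
 t\longmapsto\Lambda_n(e^{\kappa tq}\mu_x)
 \quad\text{is differentiable at $0$ for all $n\ge1$ and $q\in\Q$}.
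\end{equation}
Corollary~\ref{cor:simple} finishes the proof.\qed

\section{Joint eigenvalue densities by the area formula}\label{sec:density}

\subsection{Preimages of null sets}

For locally Lipschitz $F:\R^N\to\R^N$ and Borel $A\subset\R^N$, Rademacher's
theorem and the area formula \cite[3.1.6 and 3.2.3]{Federer} state that $F$ is
differentiable almost everywhere and that
\[
 \int_A|\det DF(s)|\,ds=\int_{\R^N}\#\bigl(A\cap F^{-1}\{y\}\bigr)\,dy.
\]
Let $E\subset\R^N$ be a Borel null set, and take $A=F^{-1}(E)$.  The integrand
on the right vanishes off $E$.  Hence
\begin{equation}\label{eq:area}
 \det DF(s)=0\qquad\text{for almost every }s\in F^{-1}(E).
\end{equation}

\subsection{Final proof of Theorem~\ref{thm:abstract}\textnormal{(ii)}}

Fix a Borel null set $E\subset\R^N$.  Let $Z$ consist of those
$F\in C(\R^N;\R^N)$ for which $F(0)\in E$ and the matrix of partial derivatives
at $0$ exists and is invertible.  This set is Borel, as before, and
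\eqref{eq:area} verifies the hypothesis of Lemma~\ref{lem:transfer}.  So almost
surely $F_x\notin Z$, simultaneously for the countably many choices of
$q\in\Q^N$ in \eqref{eq:F}.

Fix such an $x$ for which also \eqref{eq:differentiable} and response
transversality hold.  Transversality says that the vectors
$(\ell_{n_i}^{\mu_x}(q))_{i=1}^N$, $q\in\Q$, span $\R^N$.  Choose
$q_1,\ldots,q_N\in\Q$ for which they form a basis.  By
Lemma~\ref{lem:response}, the matrix of partial derivatives of the
corresponding $F_x$ at $0$ is $(\ell_{n_i}^{\mu_x}(q_j))_{i,j}$, which is
invertible.  Since $F_x\notin Z$, it follows that
\[
 \bigl(\Lambda_{n_1}(\mu_x),\ldots,\Lambda_{n_N}(\mu_x)\bigr)=F_x(0)\notin E.
\]
Thus the law of this vector gives no mass to $E$.\qed

\section{The two Liouville operators}\label{sec:models}

\subsection{Common notation and classical inputs}

\paragraph{The forms.}
Let $\Core=C_c^\infty(S)$ and $\norm u_V^2=\E(u,u)+\int u^2\,dm$.  Fix a
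countable set $\Core_0\subset\Core$ that is dense in $V$.  We use the standard
facts that $V$ is stable under multiplication by $\Core$, and that
$\Psi(u_1,\ldots,u_N)\in V$ whenever all $u_i\in V$ and $\Psi$ is Lipschitz
with $\Psi(0)=0$.  Both forms satisfy $\E(u,u)=\int\Gamma(u)\,dm$, where
\[
 \Gamma(u)=\frac1{2\pi}|\nabla u|^2\quad\text{on }D,\qquad
 \Gamma(u)(\theta)=\int_\T\frac{(u(\theta)-u(\varphi))^2}
 {|e^{i\theta}-e^{i\varphi}|^2}\,m(d\varphi)\quad\text{on }\T.
\]
On the circle this is Douglas's formula.

For $k\ge1$, let $\mathcal I_k$ be the finite family of half-open dyadic
squares of side $2^{-k}$ that meet $D$, or of half-open dyadic arcs of length
$2\pi2^{-k}$.  We call these \emph{cells}, and write $I_k(z)$ for the one
containing $z$.  In the planar case $m$ is Lebesgue measure on all of $\R^2$,
while elements of $V$ and the chaos are extended by zero.  If $u_I$ denotes the
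$m$-average of $u$ over a cell $I$, then
\begin{equation}\label{eq:poincare}
 \frac1{m(I)}\int_I(u-u_I)^2\,dm\le C\int_I\Gamma(u)\,dm,\qquad u\in V.
\end{equation}
For squares this is Poincar\'e's inequality.  For arcs, the left side equals
$\frac1{2m(I)^2}\iint_{I^2}(u(\theta)-u(\varphi))^2\,dm\,dm$, and
$|e^{i\theta}-e^{i\varphi}|\le2\pi m(I)$ on $I^2$.

\paragraph{The fields.}
Realize $h$ as the coordinate $x$ on a negative Sobolev space $X$.  The
Cameron--Martin space $H$ is $H_0^1(D)$, or the mean-zero part of
$H^{1/2}(\T)$, with $\norm f_H^2=\E(f,f)$.  The subspace $\Hreg:=\Core\cap H$
is dense in $H$.  Let $W(f)\sim N(0,\norm f_H^2)$ be the Gaussian coordinate of
$f\in H$.  For measurable $\Phi\ge0$, the Cameron--Martin formula is
\begin{equation}\label{eq:cm}
 \Ex\,\Phi(x+f)=\Ex\bigl[\Phi(x)\,e^{W(f)-\norm f_H^2/2}\bigr].
\end{equation}
The variables $e^{W(f)}$, $f\in\Hreg$, span a dense subspace of $L^2(\Prob)$;
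see \cite[Chapters~3 and~14]{Janson}.  Consequently:
\begin{equation}\label{eq:zero-one}
 \begin{gathered}
 \text{if $\Phi\ge0$ is bounded and measurable, and $\Phi(x+f)=\Phi(x)$ a.s.\
 for each $f\in\Hreg$,}\\
 \text{then $\Phi$ is almost surely constant.}
 \end{gathered}
\end{equation}
Indeed, \eqref{eq:cm} makes $\Phi-\Ex\Phi$ orthogonal to every such $e^{W(f)}$.

\paragraph{The chaos.}
We use only the following three properties of subcritical GMC.
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item\label{C1} $M=M_x$ is a finite measure on $S$ that depends measurably on
$x$, and $\Ex M(A)=m(A)$ for Borel $A\subset S$.
\item\label{C2} For each $f\in\Hreg$, almost surely $M_{x+f}=e^{\kappa f}M_x$.
\item\label{C3} There are $p>1$, $\eta>0$ and $C<\infty$ such that
$\Ex[M(I)^p]\le C\,m(I)^{1+\eta}$ for every cell $I$.
\end{enumerate}
The first two characterize the chaos, whichever regularization is used to
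construct it \cite[Sections~1.2--1.4]{Shamov}.

The third is the usual multifractal moment bound.  Consider a stationary field
in dimension $d$ whose covariance is $-\log|z-w|$ plus a bounded continuous
function near the diagonal.  If $\beta^2<2d$ and $1<p<2d/\beta^2$, its chaos
with parameter $\beta$ gives a ball of radius $r\le1$ a mass whose $p$th moment
is at most $Cr^{dp-\beta^2p(p-1)/2}$; see \cite[Theorems~2.11 and~2.14]{RV} or
\cite[Chapter~3]{BerestyckiPowell}.  On the circle we apply this with $d=1$ and
$\beta^2=\gamma^2/2$.  In the plane we apply it with $\beta=\gamma$ to the
kernel $\log^+(R/|z-w|)$, where $R=\operatorname{diam}D$.  This kernel
dominates $G_D$, because $D\subset B(w,R)$ for $w\in D$.  Both kernels are of
$\sigma$-positive type, and Kahane's convexity inequality says that the smaller
of two such kernels gives smaller $p$th moments
\cite{Kahane}, \cite[Theorem~2.1 and the argument after Theorem~2.3]{RV}.  In
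both models we obtain \ref{C3} for any $1<p<4/\gamma^2$, with
$\eta=(p-1)(1-\gamma^2p/4)$.

\subsection{Singularity and the trace embedding}

\begin{lemma}\label{lem:singular}
Almost surely, $M\perp m$.
\end{lemma}

\begin{proof}
Put $r_x(z)=\liminf_kM_x(I_k(z))/m(I_k(z))$.  By Lebesgue's differentiation
theorem, $r_x$ is a density of the absolutely continuous part of $M_x$.  Fix
$z\in S$.  Fatou's lemma and \ref{C1} give $\Ex\,r_x(z)\le1$.  Each $f\in\Hreg$
is continuous, so \ref{C2} gives $r_{x+f}(z)=e^{\kappa f(z)}r_x(z)$ almost
surely.  By \eqref{eq:cm} and Cauchy--Schwarz,
\[
 e^{\kappa f(z)/2}\,\Ex\sqrt{r_x(z)}
 =\Ex\bigl[\sqrt{r_x(z)}\,e^{W(f)-\norm f_H^2/2}\bigr]\le e^{\norm f_H^2/2}.
\]
In both models $f(z)$ is unbounded on $\{f\in\Hreg:\norm f_H\le1\}$, as smooth
truncations of the logarithm show.  Hence $r_x(z)=0$ almost surely, and
Fubini's theorem completes the proof.
\end{proof}

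Recall that the capacity $\Capa(O)$ of an open set $O\subset S$ is the infimum
of $\norm u_V^2$ over all $u\in V$ with $u\ge1$ $m$-almost everywhere on $O$.
A set is \emph{polar} if it lies in open sets of arbitrarily small capacity.
If $u_j\in\Core$ and $u_j\to u$ in $V$, then a subsequence converges to
$\widetilde u$ outside a polar set \cite[Theorem~2.1.4]{FOT}.

\begin{lemma}\label{lem:compact}
Almost surely, $M$ charges no polar set and $Tu:=\widetilde u$ defines a compact
operator $T:V\to L^2(M)$.
\end{lemma}

\begin{proof}
Put $\omega_k=\max_{I\in\mathcal I_k}M(I)$.  By \ref{C3},
\[
 \Ex\,\omega_k^p\le C\sum_{I\in\mathcal I_k}m(I)^{1+\eta}\le C2^{-k\eta}.
\]
Hence $\sum_k\Ex\,\omega_k^{1/2}<\infty$.  We work on the almost sure event
$\sum_k\omega_k^{1/2}<\infty$.

Define bounded finite-rank operators $T_k:V\to L^2(M)$ by
$T_ku(z)=u_{I_k(z)}$.  If $I'\in\mathcal I_{k+1}$ lies in $I\in\mathcal I_k$,
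then $m(I)\le4m(I')$.  So Jensen's inequality and \eqref{eq:poincare} give
$(u_{I'}-u_I)^2\le C\int_I\Gamma(u)\,dm$.  Summing over cells,
\[
 \norm{T_{k+1}u-T_ku}_{L^2(M)}^2
 \le C\sum_{I\in\mathcal I_k}M(I)\int_I\Gamma(u)\,dm
 \le C\omega_k\,\E(u,u).
\]
Thus $T_k$ converges in operator norm to a compact operator $T$.  Uniform
continuity gives $Tu=u$ for $u\in\Core$.

Suppose that $u\ge1$ $m$-almost everywhere on an open set $O$.  For each
$z\in O$ we have $T_ku(z)\ge1$ for large $k$, so $Tu\ge1$ $M$-almost everywhere
on $O$.  It follows that $M(O)\le\norm T^2\Capa(O)$, and $M$ charges no polar
set.  Finally, given $u\in V$, take $u_j\in\Core$ converging to $u$.  Then
$u_j=Tu_j\to Tu$ in $L^2(M)$, while a subsequence converges to $\widetilde u$
$M$-almost everywhere.  Hence $Tu=\widetilde u$.
\end{proof}

The next lemma is the full quasi-support property.  The kernel of $T$ depends
only on the null sets of $M$, which tilting does not change.

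\begin{lemma}\label{lem:injective}
Almost surely, $T$ is injective.
\end{lemma}

\begin{proof}
Write $T_x$ for the operator of Lemma~\ref{lem:compact}, and let
$K_x=\ker T_x$.  For $u\in V$ and almost every $x$,
\begin{equation}\label{eq:distance}
 \dist_V(u,K_x)^2
 =\sup_{j\ge1}\ \inf_{v\in\Core_0}
 \Bigl\{\norm{u-v}_V^2+j\int_Sv^2\,dM_x\Bigr\}.
\end{equation}
Indeed, the infimum is unchanged if $v$ ranges over $V$.  It then equals
$\norm u_V^2-\langle u,(1+jT_x^*T_x)^{-1}u\rangle_V$, and
$(1+jT_x^*T_x)^{-1}$ converges strongly to the orthogonal projection onto
$K_x$.

By \eqref{eq:distance}, $\dist_V(u,K_x)$ is a measurable function of $x$, and
it is at most $\norm u_V$.  By \ref{C2}, $K_{x+f}=K_x$ almost surely for each
$f\in\Hreg$.  So \eqref{eq:zero-one} shows that $\dist_V(u,K_x)$ is almost
surely constant.  A closed subset of $V$ is determined by its distances to the
countably many points of $\Core_0$.  Hence $K_x$ is almost surely equal to a
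deterministic subspace $K$.  For any fixed $u\in K$, property \ref{C1} gives
\[
 \int_Su^2\,dm=\Ex\int_S\widetilde u^{\,2}\,dM=0.
\]
Thus $K=\{0\}$.
\end{proof}

Let $V_{\rm e}$ be the space of real-valued Borel quasi-continuous versions of
elements of $V$.

\begin{corollary}\label{cor:admissible}
Assumption~\ref{ass:admissible} holds for $\mu_x=M_x$, and almost surely the
form domain is all of $V$.  The kernel of $A_h$ is trivial on $D$ and consists
of the constants on $\T$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:compact} and~\ref{lem:injective}, $T$ identifies $V$ with a
subspace of $L^2(M)$.  So $\E$ is well defined there, $M\ne0$, and
$\dim L^2(M)=\infty$.  This subspace is dense because it contains $\Core$.

The form norm $(\E(u,u)+\norm{Tu}^2)^{1/2}$ is equivalent to $\norm u_V$.  One
bound is the continuity of $T$.  On $D$, the other is Poincar\'e's inequality.
On $\T$, write $u=u_0+c$ with $c=\int u\,dm$, and use
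\[
 \norm{u_0}_V^2\le2\E(u,u),\qquad
 |c|\,M(\T)^{1/2}\le\norm{Tu}+\norm T\norm{u_0}_V.
\]
Hence the form is closed and its domain embeds compactly.  The kernel of $A_h$
is $\{u\in V:\E(u,u)=0\}$, which is the space stated.

By density, the minimum in \eqref{eq:minmax} equals the infimum over the
countably many $k$-dimensional subspaces with a basis
$v_1,\ldots,v_k\in\Core_0$.  For each of them, the maximum is a continuous
function of the positive definite matrix $(\int v_iv_j\,dM_x)_{i,j}$.  So every
eigenvalue is measurable.
\end{proof}

\subsection{Independence of eigenfunction squares}

Fix an environment for which Lemmas~\ref{lem:singular}--\ref{lem:injective}
hold.  Let $\phi_1,\ldots,\phi_N\in V$ be real normalized eigenfunctions of
$A_h$ with distinct eigenvalues $\alpha_1,\ldots,\alpha_N$.  We identify them
with their quasi-continuous versions.

\begin{lemma}\label{lem:squares}
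If $b\in\R^N$ and $\sum_ib_i\phi_i^2=0$ $M$-almost everywhere, then $b=0$.
\end{lemma}

\begin{proof}
We first show that $w:=\sum_ib_i\phi_i^2$ also vanishes $m$-almost everywhere.
Let $\Psi$ be the distance in $\R^N$ to the closed cone
$\{y:\sum_ib_iy_i^2=0\}$.  It is Lipschitz and $\Psi(0)=0$.  Hence
$\Psi(\phi_1,\ldots,\phi_N)$ is a quasi-continuous element of $V$, with the
same zeros as $w$.  It vanishes $M$-almost everywhere, so
Lemma~\ref{lem:injective} shows that it is zero in $V$.

Next let $\zeta\in\Core$ and $u\in V$.  Writing
$\delta u=u(\theta)-u(\varphi)$ on the circle, we have the product rules
\begin{align*}
 \nabla u\cdot\nabla(\zeta u)
 &=\zeta|\nabla u|^2+\tfrac12\nabla(u^2)\cdot\nabla\zeta
 &&\text{on }D,\\
 \delta u\;\delta(\zeta u)
 &=\tfrac12\bigl(\zeta(\theta)+\zeta(\varphi)\bigr)(\delta u)^2
   +\tfrac12\,\delta(u^2)\,\delta\zeta
 &&\text{on }\T^2.
\end{align*}
In the first line $u^2\in W^{1,1}(D)$.  Put $u=\phi_i$, multiply by $b_i$, and
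sum.  The last terms add up to zero almost everywhere, since $w=0$.  Integrate
against $m/2\pi$ on $D$, or against
$|e^{i\theta}-e^{i\varphi}|^{-2}\,m\otimes m$ on $\T^2$.  Together with the
eigenvalue equation tested against $\zeta\phi_i$, this gives
\[
 \int_S\zeta\sum_ib_i\alpha_i\phi_i^2\,dM
 =\sum_ib_i\,\E(\phi_i,\zeta\phi_i)
 =\int_S\zeta\sum_ib_i\Gamma(\phi_i)\,dm.
\]
As $\zeta$ is arbitrary, the finite signed measures
$(\sum_ib_i\alpha_i\phi_i^2)M$ and $(\sum_ib_i\Gamma(\phi_i))m$ are equal.
They are mutually singular by Lemma~\ref{lem:singular}, so both vanish.

Thus $(\alpha_ib_i)_i$ satisfies the same hypothesis as $b$.  By iteration and
linearity, $\sum_iP(\alpha_i)b_i\phi_i^2=0$ $M$-almost everywhere for every
polynomial $P$.  Choose $P$ equal to $1$ at $\alpha_j$ and to $0$ at the other
$\alpha_i$.  Integrating against $M$ gives $b_j=0$.
\end{proof}

\subsection{Final proof of Theorems~\ref{thm:lbm} and~\ref{thm:cauchy}}

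We apply Theorem~\ref{thm:abstract} with $\mu_x=M_x$.
\begin{itemize}
\item Assumption~\ref{ass:admissible} is Corollary~\ref{cor:admissible}, which
also gives the compact resolvent and identifies the kernel.
\item Assumption~\ref{ass:shift} is \ref{C2}.
\item For Assumption~\ref{ass:separation}, on $D$ let $\Q$ be a countable
subset of $C_c^\infty(D)$ that is uniformly dense in $C_0(D)$.  On $\T$ let
$\Q=\{\cos n\theta,\sin n\theta:n\ge1\}$.  A finite signed measure annihilating
$\Q$ is zero in the first case and a multiple of $m$ in the second.  It
therefore vanishes if its total mass is zero.
\end{itemize}
Part~(i) of the theorem gives almost-sure simplicity.

Fix $1\le n_1<\cdots<n_N$, and suppose that $\sum_ia_i\ell_{n_i}^M=0$ on $\Q$.
By \eqref{eq:ell}, the measure
\[
 \sigma=\Bigl(\sum_{i=1}^Na_i\Lambda_{n_i}\phi_{n_i}^2\Bigr)M
\]
annihilates $\Q$, so it is a multiple of $m$.  It is also singular with respect
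to $m$ by Lemma~\ref{lem:singular}, and hence $\sigma=0$.
Lemma~\ref{lem:squares} gives $a_i\Lambda_{n_i}=0$, that is, $a_i=0$ for all
$i$.  The selected eigenvalues are thus almost surely response-transverse, and
part~(ii) of Theorem~\ref{thm:abstract} gives their joint density.\qed

\begin{thebibliography}{99}
\small

\bibitem{AndresKajino}
S.~Andres and N.~Kajino, Continuity and estimates of the Liouville heat kernel
with applications to spectral dimensions, \emph{Probab. Theory Related Fields}
166 (2016), 713--752.

\bibitem{Baverez}
G.~Baverez, PhD thesis, University of Cambridge, Chapter~4.

\bibitem{BerestyckiDiffusion}
N.~Berestycki, Diffusion in planar Liouville quantum gravity, \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} 51 (2015), 947--964.

\bibitem{BerestyckiSpectral}
N.~Berestycki, On the spectral geometry of Liouville quantum gravity,
arXiv:2512.02538.

\bibitem{BerestyckiPowell}
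N.~Berestycki and E.~Powell, \emph{Gaussian Free Field and Liouville Quantum
Gravity}, Cambridge University Press, 2025.

\bibitem{BerestyckiWong}
N.~Berestycki and M.~D.~Wong, Weyl's law in Liouville quantum gravity,
arXiv:2307.05407.

\bibitem{BouleauHirsch}
N.~Bouleau and F.~Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space},
de Gruyter, 1991.

\bibitem{Cai}
C.~Cai, Response calculus for spectral simplicity and joint eigenvalue
densities, arXiv:2608.02459v2.

\bibitem{CaiNonGaussian}
C.~Cai, Spectral simplicity and joint eigenvalue densities for a non-Gaussian
Brownian time change, arXiv:2608.17449.

\bibitem{CaiGeometry}
C.~Cai, Spectral response geometry for Liouville Brownian motion,
arXiv:2611.02641.

\bibitem{CaiPolarity}
C.~Cai, Polarity of the first Dirichlet Liouville spectral gap,
arXiv:2611.16432.

\bibitem{Fan}
K.~Fan, On a theorem of Weyl concerning eigenvalues of linear
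transformations~I, \emph{Proc. Natl. Acad. Sci. USA} 35 (1949), 652--655.

\bibitem{Federer}
H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric
Markov Processes}, second edition, de Gruyter, 2011.

\bibitem{GRVHeat}
C.~Garban, R.~Rhodes and V.~Vargas, On the heat kernel and the Dirichlet form
of Liouville Brownian motion, \emph{Electron. J. Probab.} 19 (2014), no.~96.

\bibitem{GRV}
C.~Garban, R.~Rhodes and V.~Vargas, Liouville Brownian motion, \emph{Ann.
Probab.} 44 (2016), 3076--3110.

\bibitem{Janson}
S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Kahane}
J.-P.~Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9
(1985), 105--150.

\bibitem{Kakutani}
S.~Kakutani, On equivalence of infinite product measures, \emph{Ann. of Math.}
49 (1948), 214--224.

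\bibitem{KimPollard}
J.~Kim and D.~Pollard, Cube root asymptotics, \emph{Ann. Statist.} 18 (1990),
191--219.

\bibitem{MazzoleniSavare}
D.~Mazzoleni and G.~Savar\'e, $L^2$-gradient flows of spectral functionals,
arXiv:2203.07304.

\bibitem{RV}
R.~Rhodes and V.~Vargas, Gaussian multiplicative chaos and applications: a
review, \emph{Probab. Surv.} 11 (2014), 315--392.

\bibitem{Shamov}
A.~Shamov, On Gaussian multiplicative chaos, \emph{J. Funct. Anal.} 270 (2016),
3224--3261.

\end{thebibliography}

\end{document}
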